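\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\da}{\partial_t^\alpha}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{On energy dissipation for time-fractional phase field equations\\ with variable mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang, Yu and Zhou proved that the free energy of a time-fractional phase field equation with constant mobility never exceeds its initial value. We study this law for mobilities that depend on the phase field, for every order $\alpha\in(0,1)$. For the Allen-Cahn equation we prove an exact energy identity and show that the energy stays below its running mean in the variable $t^\alpha$. A linear scheme inherits the resulting dissipation laws and the maximum principle on arbitrary time meshes. For the Cahn-Hilliard equation the law is false. It fails for every nonconstant smooth mobility with positive upper and lower bounds, for a suitable space-dependent potential. It also fails for the standard double-well potential with regularizations of the mobilities $|1-\phi^2|$ and $(1-\phi^2)^2$.
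\end{abstract}

\section{Introduction}

A phase field model is specified by a free energy and a mobility. On a smooth bounded domain or a box $\Omega\subset\R^d$, $d\le3$, the usual energy and chemical potential are
\begin{equation}\label{eq:E}
E[\phi]=\int_\Omega\Bigl(\frac\veps2|\nabla\phi|^2+\frac1\veps F(\phi)\Bigr)dx,
\qquad \mu=-\veps\Delta\phi+\frac1\veps F'(\phi),
\end{equation}
and the standard potential is the double well
\begin{equation}\label{eq:dw}
F(\phi)=\tfrac14(1-\phi^2)^2 .
\end{equation}
The time-fractional Allen-Cahn (AC) and Cahn-Hilliard (CH) equations with mobility $M$ read
\begin{align}
\da\phi&=-M(\phi)\mu,\label{eq:AC}\\
\da\phi&=\nabla\cdot\bigl(M(\phi)\nabla\mu\bigr).\label{eq:CH}
\end{align}
Here $\da\phi=k*\phi_t$ is the Caputo derivative, $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$, and $\alpha\in(0,1)$ is arbitrary throughout. For the classical equations the energy decreases whatever the mobility is. For the fractional equations with \emph{constant} mobility, Tang, Yu and Zhou \cite{TYZ} used the positive definiteness of $k$ to prove
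\begin{equation}\label{eq:law}
E[\phi(t)]\le E[\phi(0)] .
\end{equation}

The theory for constant mobility has since been refined. Quan, Tang and Yang \cite{QTY} showed that $\da E\le0$ and that certain weighted means of $E$ decrease. Decreasing modified energies were found in \cite{FKW,LTZ,QTWY}, and linear schemes that preserve such a law on general meshes in \cite{HQT}. Fritz \cite{Fritz} gave a fractional gradient flow whose energy is not monotone, although it obeys \eqref{eq:law}.

Much less is known for variable mobility, although $M=|1-\phi^2|$ and one-sided degenerate mobilities are used in studies of fractional coarsening \cite{TWY,ZCW}. The dissipation is then not a quadratic form in $\phi_t$, so positive definiteness does not apply. For \eqref{eq:CH}, Fritz, Rajendran and Wohlmuth \cite{FRW} constructed weak solutions with an energy bound of Gronwall type. For \eqref{eq:AC}, the closest work is that of Jeon and Kwon \cite{JK}. They proved the discrete form of \eqref{eq:law} for a nonlinear scheme on uniform time grids, with a $C^1$ mobility bounded away from zero, and deduced the existence of weak solutions. They left open whether a scheme with explicit mobility can satisfy an energy estimate without a step restriction.

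This paper makes three contributions.
\begin{itemize}
\item For the AC equation, we strengthen \eqref{eq:law} to an exact identity with a decreasing modified energy, and to a running-mean law (Theorem \ref{thm:AC}). The latter extends to finite-energy data, and allows mobilities such as $1-\phi^2$ when $\|\phi_0\|_\infty<1$ (Theorem \ref{thm:exist}).
\item For the CH equation, we show that \eqref{eq:law} holds for all potentials $F(x,\phi)$ only if the mobility is constant (Theorem \ref{thm:every}). We also disprove \eqref{eq:law} for the double well \eqref{eq:dw} with regularized degenerate mobilities (Theorem \ref{thm:dw}). In these examples the energy rises above its initial value, which is stronger than a failure of monotonicity.
\item We give a linear AC scheme with explicit mobility that satisfies both energy laws and the maximum principle on every time mesh (Theorem \ref{thm:scheme}). This answers the question of \cite{JK} for the time discretization.
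\end{itemize}

Section 2 treats the continuous equations and identifies the structure that separates AC from CH. Section 3 contains the counterexample for the double well, and Section 4 the scheme. Section 5 lists what remains open.

\section{Energy dissipation with variable mobility}

Let $\nu=-k'>0$, let $I^\alpha$ denote convolution with $t^{\alpha-1}/\Gamma(\alpha)$, and put $p=2/(2-\alpha)$. Functions of time are extended to $t<0$ by their initial values. For absolutely continuous $u$ and a.e.\ $t$, Fubini's theorem gives
\begin{equation}\label{eq:march}
\da u(t)=k(t)\bigl(u(t)-u(0)\bigr)+\int_0^t\nu(t-s)\bigl(u(t)-u(s)\bigr)ds
=\int_0^\infty\nu(s)\bigl(u(t)-u(t-s)\bigr)ds .
\end{equation}
The Bregman divergence of a functional $\Lambda$ is $B_\Lambda(a,b)=\Lambda(b)-\Lambda(a)-\langle\Lambda'(a),b-a\rangle$. We write $r=1/M$ and use the entropy of Elliott and Garcke \cite{EG}, namely $\cG(\phi)=\int_\Omega G(\phi)\,dx$ with $G''=r$. Then
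\begin{equation}\label{eq:BG}
B_G(a,b)=\int_b^a(z-b)\,r(z)\,dz\ge0 .
\end{equation}
The norms of $L^2(\Omega)$ and $H^1(\Omega)'$ are denoted by $\|\cdot\|$ and $\|\cdot\|_{-1}$.

The following lemma replaces the positive definiteness of $k$ by its convexity. A discrete scalar positivity result of this kind, on uniform grids, is proved by a different method in \cite{JK}.

\begin{lem}\label{lem:key}
Let $X$ be a Hilbert space and $u,y\in W^{1,p}(0,T;X)$. Suppose that
\[
b(t,s):=\int_s^t\langle y'(\tau),u(\tau)-u(s)\rangle\,d\tau\ge0\qquad\text{for all } s\le t\le T,
\]
and put
\begin{equation}\label{eq:HQ}
\cH(t)=\int_0^\infty\nu(s)\,b(t,t-s)\,ds,\qquad Q(t)=\int_0^\infty k''(s)\,b(t,t-s)\,ds .
\end{equation}
Then $\cH,Q\ge0$, and
\[
\int_0^T\langle y',\da u\rangle\,dt=\cH(T)+\int_0^TQ\,dt,\qquad
\int_0^Tt^\alpha\langle y',\da u\rangle\,dt\ge T^\alpha\cH(T).
\]
\end{lem}

\begin{proof}
Let $\omega(t)=1$ or $\omega(t)=t^\alpha$. By \eqref{eq:march},
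\[
\int_0^T\omega\langle y',\da u\rangle\,dt=\int_0^T\omega(t)k(t)\,\partial_tb(t,0)\,dt
+\int_0^T\!\!\int_s^T\omega(t)\nu(t-s)\,\partial_tb(t,s)\,dt\,ds .
\]
The integrals converge absolutely, since $\int_0^T\|y'\|_X\,(k*\|u'\|_X)\,dt<\infty$ by the Hardy-Littlewood inequality. Each $t$-integral has the form $\int_s^Tq\beta'\,dt$, where $\beta\ge0$, $\beta(s)=0$, and $q$ is positive and nonincreasing. For $\omega=t^\alpha$ this holds because $t^\alpha k(t)$ is constant and $t^\alpha(t-s)^{-1-\alpha}$ decreases in $t>s\ge0$. Writing $q(t)=q(T)+\int_t^T|q'|$, we get
\[
\int_s^Tq\beta'\,dt=q(T)\beta(T)+\int_s^T|q'|\beta\,dt .
\]
The first terms add up to $\omega(T)\cH(T)$. The second terms are nonnegative, and for $\omega=1$ they add up to $\int_0^TQ\,dt$.
\end{proof}

\subsection{The time-fractional Allen-Cahn equation}

We impose periodic, homogeneous Neumann or homogeneous Dirichlet boundary conditions. Write $E(t)=E[\phi(t)]$, and define the running mean
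\[
\bar E(t)=\frac{\alpha}{t^\alpha}\int_0^ts^{\alpha-1}E(s)\,ds .
\]

\begin{thm}\label{thm:AC}
Let $F\in C^2(\R)$, and let $\phi\in C([0,T];H^2)\cap W^{1,p}(0,T;L^2)$ solve \eqref{eq:AC}. Assume that $M$ is continuous and positive on the range of $\phi$. Define $\cH,Q\ge0$ by \eqref{eq:HQ} with $b(t,s)=B_\cG(\phi(t),\phi(s))$. Then for $0<t\le T$,
\begin{gather}
E(t)+\cH(t)+\int_0^tQ\,ds=E(0),\label{eq:id}\\
E(t)+\cH(t)\le\bar E(t)\le E(0).\label{eq:mean}
\end{gather}
Both $E+\cH$ and $\bar E$ are nonincreasing.
\end{thm}

\begin{proof}
Put $u=\phi$ and $y=G'(\phi)$, so that $y_t=r(\phi)\phi_t$. By \eqref{eq:BG}, the function $b$ of Lemma \ref{lem:key} is $B_\cG(\phi(t),\phi(s))\ge0$. The energy is absolutely continuous, with
\[
E'=\langle\mu,\phi_t\rangle=-\langle y_t,\da\phi\rangle .
\]
Lemma \ref{lem:key} on $(0,t)$ gives \eqref{eq:id}, and also
\[
t^\alpha\bigl(E(t)-\bar E(t)\bigr)=\int_0^ts^\alpha E'(s)\,ds\le-t^\alpha\cH(t).
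\]
Finally, $\bar E'=\frac\alpha t(E-\bar E)\le0$ and $\bar E(0+)=E(0)$.
\end{proof}

\begin{rem}
The exponent $p$ is the one used in \cite{TYZ}, and it admits the initial singularity $\|\phi_t\|\le Ct^{\alpha-1}$. For constant $M$, \eqref{eq:id} is \cite[Theorem 2.1]{TYZ}, and the monotonicity of $E+\cH$ and of $\bar E$ goes back to \cite{QTWY} and \cite{QTY}, respectively. The proof uses only the chain rule for $E$. It therefore covers potentials $F(x,\phi)$, and also the molecular beam epitaxy energies of \cite{TYZ} with mobility $M(\phi)$, if $H^2$ is replaced by $H^4$.
\end{rem}

\subsection{Time-fractional gradient flows in the plane}

The proof above works because the inverse mobility is the Hessian of $\cG$. We now show that this structure is necessary. Let $g$ be a smooth bounded field of symmetric positive definite matrices on $\R^2$, and consider
\begin{equation}\label{eq:ode}
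g(u)\,\da u=-\nabla W(u),\qquad 0<t<1 .
\end{equation}

\begin{prop}\label{prop:hess}
The inequality $W(u(1))\le W(u(0))$ holds for all smooth $W$ and all solutions $u\in W^{1,p}(0,1)$ of \eqref{eq:ode} if and only if $g$ is the Hessian of a function.
\end{prop}

\begin{proof}
If $g=\nabla^2\Lambda$, apply Lemma \ref{lem:key} with $y=\nabla\Lambda(u)$.

For the converse we prescribe $\nabla W$ along a curve, as Fritz \cite{Fritz} did for $g=I$ and $\alpha=1/2$. Let $u(t)=u_0+t^\alpha v+w(t)$, where $w$ is smooth and vanishes near $0$. Suppose that $\vartheta(u(t))=t^\alpha$ for some $\vartheta\in C^\infty(\R^2)$. We can write $u=\gamma(t^\alpha)$ and $-g(u)\da u=\xi(t^\alpha)$ with $\gamma,\xi\in C^\infty(\R;\R^2)$. The function
\begin{equation}\label{eq:W}
W(y)=\int_0^{\vartheta(y)}\xi\cdot\gamma'\,ds+\xi(\vartheta(y))\cdot\bigl(y-\gamma(\vartheta(y))\bigr)
\end{equation}
satisfies $\nabla W(\gamma(s))=\xi(s)$ for $0\le s\le1$. Hence $u$ solves \eqref{eq:ode}, and
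\begin{equation}\label{eq:drop}
W(u(0))-W(u(1))=\int_0^1g(u)\,\da u\cdot u'\,dt .
\end{equation}
It remains to find such a curve for which \eqref{eq:drop} is negative.

If $g$ is not a Hessian, then by the Poincar\'e lemma there is a unit vector $z$ such that $g(\cdot)z$ has nonzero curl at some point $u_*$. Choose $\rho_0>0$ and an orientation so that the circulation of $g(\cdot)z$ is negative on all circles about $u_*$ with radius in $[\rho_0,2\rho_0]$. Let $\mathcal R_s$ be the rotation by the angle $s$ in this orientation. Take a smooth nonincreasing $\chi$ that equals $1$ near $0$ and vanishes on $[\frac13,\infty)$. Take a smooth nondecreasing $\psi$ that vanishes on $[0,\frac12]$ and has $\psi(1)=1$. For $R,N\ge1$ set
\[
u(t)=u_*-\rho(t)\,\mathcal R_{N\psi(t)}z,\qquad \rho(t)=R\chi(t)+\rho_0(2-t^\alpha).
\]
The distance $|u-u_*|=\rho\ge\rho_0$ is a smooth function of $t^\alpha$ with negative derivative, so a function $\vartheta$ exists.

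Since $g$ is bounded, the interval $[0,\frac12]$ contributes at most $CR^2$ to \eqref{eq:drop}. On $[\frac12,1]$ we have $|u'|\le CN$. There \eqref{eq:march} and $\int_0^\infty\nu(s)\min\{1,Ns\}\,ds=CN^\alpha$ give
\[
\da u=R\,a(t)z+O(N^\alpha),\qquad a=-\da\chi>0 .
\]
Moreover $g(u)z\cdot u'=N\psi'\,\Theta(\rho,N\psi)+O(1)$, where $\Theta$ is smooth and $2\pi$-periodic in its second argument. Its integral over a period is the circulation, which is negative. Subtracting the mean of $\Theta$ and integrating the remainder by parts, we obtain
\[
\int_{1/2}^1a\,g(u)z\cdot u'\,dt\le-cN+C .
\]
Thus \eqref{eq:drop} is at most $CR^2+CN^{1+\alpha}-cRN$. For $R=N^{(1+\alpha)/2}$ and large $N$ this is negative, because $\alpha<1$.
\end{proof}

\begin{rem}\label{rem:sharp}
Among Hessian flows the weight $t^\alpha$ in Lemma \ref{lem:key} is optimal. Let $\omega\ge0$ be continuous on $(0,1)$ with $t^{\alpha-1}\omega$ integrable, and suppose that $(\omega k)(t_1)<(\omega k)(t_2)$ for some $t_1<t_2$. Choose $\beta\in C_c^\infty(0,1)$ that equals $1$ only at $t_1$ and $t_2$, with $\beta'(t_1)>0>\beta'(t_2)$. Put $u=(\beta(t)-R\chi(t/h),\sigma t^\alpha)$ and $g=\operatorname{diag}(\varkappa(u_1),1)$, with $h$ small. As $\sigma\to0$ and $\varkappa>0$ tends to the Dirac mass at $1$,
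\[
\int_0^1\omega\,g(u)\da u\cdot u'\,dt\longrightarrow
(\omega\,\da u_1)(t_1)-(\omega\,\da u_1)(t_2)
=R\bigl[(\omega k)(t_1)-(\omega k)(t_2)+O(h)\bigr]+O(1).
\]
This is negative for large $R$, so \eqref{eq:W} gives a flow with $\int_0^1\omega\,\frac{d}{dt}W(u)\,dt>0$. The choice $\omega=k(1-t)$ shows that the law $\da E\le0$ of \cite{QTY} does not extend to all Hessian flows.
\end{rem}

\subsection{The time-fractional Cahn-Hilliard equation}

Let $M$ be continuous with positive upper and lower bounds, and impose periodic or no-flux boundary conditions. A \emph{weak solution} of \eqref{eq:CH} is a pair $\phi\in L^\infty(0,T;H^1)$, $\mu\in L^2(0,T;H^1)$ such that, in $H^1(\Omega)'$ and for a.e.\ $t$,
\[
\mu=E'[\phi],\qquad \phi=\phi_0+I^\alpha\,\nabla\cdot(M(\phi)\nabla\mu).
\]
We then write $\da\phi$ for $\nabla\cdot(M(\phi)\nabla\mu)$. Weak solutions conserve mass. They exist by the Galerkin method of \cite{FRW}; for the space-dependent potential below, the required estimate is \eqref{eq:apriori}. Young's inequality for the kernel of $I^\alpha$ gives
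\begin{equation}\label{eq:shift}
\int_0^T\|\phi(t)-\phi(t-s)\|_{-1}^2\,dt\le\frac{4s^{2\alpha}}{\Gamma(1+\alpha)^2}\int_0^T\|\da\phi\|_{-1}^2\,dt .
\end{equation}
We need the standard fractional chain rule (cf.\ \cite[Proposition 1]{FRW}) with its remainder retained.

\begin{lem}\label{lem:chain}
Let $\phi$ be a weak solution. Let $\Lambda\in C^1(H^1)$ be bounded on bounded sets, with $\Lambda'(\phi)\in L^2(0,T;H^1)$ and $B_\Lambda(a,b)\ge-C\|a-b\|_{-1}^2$ for $a,b$ of equal mass. Then for $t\le T$,
\[
\int_0^t\langle\Lambda'(\phi),\da\phi\rangle\,d\tau
=k*\bigl(\Lambda(\phi)-\Lambda(\phi_0)\bigr)(t)+\int_0^t\!\!\int_0^\infty\nu(s)B_\Lambda\bigl(\phi(\tau),\phi(\tau-s)\bigr)ds\,d\tau .
\]
\end{lem}

\begin{proof}
Restrict the last integral in \eqref{eq:march} to $s>h$. The result is the convolution of $\da\phi$ with an approximate identity \cite[Section 6.1]{SKM}, so it converges to $\da\phi$ in $L^2(0,T;H^1(\Omega)')$ as $h\to0$. Pair it with $\Lambda'(\phi)$ and use
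\[
\langle\Lambda'(a),a-b\rangle=\Lambda(a)-\Lambda(b)+B_\Lambda(a,b).
\]
Integration in time gives the stated identity with the kernel $k(\max\{\cdot,h\})$ and with $s>h$. The negative part of $\nu B_\Lambda$ is integrable by \eqref{eq:shift}, so we may let $h\to0$.
\end{proof}

For constant mobility, the proof of \eqref{eq:law} in \cite{TYZ} applies unchanged to potentials $F(x,\phi)$. The next theorem is a converse.

\begin{thm}\label{thm:every}
Let $M\in C^\infty(\R)$ satisfy $0<\inf M<\sup M<\infty$. Let $\Omega=\R/2\pi\mathbb Z$ and $\veps=1$. There exist a smooth potential $F(x,\phi)$, equal to a coercive quartic polynomial in $\phi$ for large $|\phi|$, a smooth datum $\phi_0$, and $T>0$, such that every weak solution of \eqref{eq:CH} on $(0,T)$ satisfies
\[
\esssup_{0<t<T}E[\phi(t)]>E[\phi_0].
\]
\end{thm}

\begin{proof}
\emph{Step 1: a metric that is not a Hessian.} The function $\sqrt M$ is bounded and nonconstant, so $(\sqrt M)''(m)\ne0$ for some $m$. Identify $V=\operatorname{span}\{\cos x,\sin x\}$ with $\R^2$. For $u,v,w\in V$ define
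\[
g(u)v\cdot w=\int\zeta w\,dx,\qquad\text{where } -(M(m+u)\zeta_x)_x=v .
\]
Equivalently, $g(u)v\cdot v$ is the minimum of $\int r(m+u)\,j^2dx$ over all $j$ with $j_x=v$. Thus $g$ is smooth, bounded and positive definite. By translation and reflection invariance, $g(u)=g_2I+(g_1-g_2)\,u\otimes u/\rho^2$ with $\rho=|u|$, where
\[
g_1(\rho)=\int r\sin^2x\,dx,\qquad
g_2(\rho)=\int r\cos^2x\,dx-\frac{(\int r\cos x\,dx)^2}{\int r\,dx},\qquad r=r(m+\rho\cos x).
\]
Taylor expansion, with $r,r',r''$ now evaluated at $m$, gives
\[
\frac{g_1}{2\pi}=\frac r2+\frac{r''}{16}\rho^2+O(\rho^4),\qquad
\frac{g_2}{2\pi}=\frac r2+\Bigl(\frac{3r''}{16}-\frac{r'^2}{4r}\Bigr)\rho^2+O(\rho^4).
\]
The curl of the second column of $g$ at $(\rho,0)$ is therefore
\[
g_2'-\frac{g_1-g_2}{\rho}=2\pi\rho\Bigl(\frac{r''}2-\frac{3r'^2}{4r}\Bigr)+O(\rho^3)
=-2\pi\rho\,\frac{(\sqrt M)''(m)}{M(m)^{3/2}}+O(\rho^3).
\]
So $g$ is not a Hessian. By Proposition \ref{prop:hess}, there are a smooth $W$ and a solution $U$ of \eqref{eq:ode} with $W(U(1))>W(U(0))$.

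\emph{Step 2: a local potential.} By Gronwall's inequality for $U=U(0)-I^\alpha[g^{-1}\nabla W(U)]$, this strict inequality survives perturbations of $W$ that are small in $C^1$ on a large ball. We may thus assume that $W$ is a polynomial. As $x$ varies, the powers $(a\cos x+b\sin x)^n$ span the homogeneous polynomials of degree $n$ in $(a,b)$. Hence
\begin{equation}\label{eq:ridge}
W(u)=\int f(x,u(x))\,dx\qquad(u\in V)
\end{equation}
for a finite sum $f(x,z)=\sum_nf_n(x)z^n$ with smooth coefficients. Modify $f$ for large $|z|$ so that it eventually equals $z^4$, and redefine $W$ by \eqref{eq:ridge}. This does not change $W$ near the curve $U$. For $0<\lambda\le1$ set
\[
F(x,z)=-\tfrac12(z-m)^2+\lambda f(x,z-m),\qquad \phi_0=m+U(0),\qquad T=\lambda^{-1/\alpha}.
\]

\emph{Step 3: the limit $\lambda\to0$.} Rescale $(0,T)$ to $(0,1)$. Then $u_\lambda=\phi-m$ solves \eqref{eq:CH} with mobility $M(m+\cdot)$ and energy
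\[
E_\lambda[u]=\frac1\lambda E[m+u]=\frac1{2\lambda}\int(u_x^2-u^2)\,dx+\int f(x,u)\,dx .
\]
Denote its chemical potential by $\mu_\lambda$. On functions of mean zero, the first integral is nonnegative, vanishes on $V$, and controls the $H^1$ norm on $V^\perp$. Choose $C_0$, independent of $\lambda$, so that on such functions $\Lambda=E_\lambda+C_0\|u\|^2+C_0$ is convex and at least $\frac12\|u\|_{H^1}^2$. We have
\[
\langle\Lambda'(u_\lambda),\da u_\lambda\rangle\le-c\|\partial_x\mu_\lambda\|^2+C\Lambda(u_\lambda).
\]
Apply $I^\alpha$ to the identity of Lemma \ref{lem:chain}, differentiate, and drop the nonnegative remainder. This gives
\begin{equation}\label{eq:apriori}
\Lambda(u_\lambda)+c\,I^\alpha\|\partial_x\mu_\lambda\|^2\le\Lambda(U(0))+C\,I^\alpha\Lambda(u_\lambda).
\end{equation}
The value $\Lambda(U(0))$ does not depend on $\lambda$. By Gronwall's inequality, $\Lambda(u_\lambda)$ is bounded in $L^\infty(0,1)$ and $\partial_x\mu_\lambda$ is bounded in $L^2(0,1;L^2)$.

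The $V^\perp$ component of $u_\lambda$ therefore tends to zero in $L^\infty(0,1;H^1)$. The $V$ component is bounded, and it is precompact in $L^2(0,1)$ because $I^\alpha$ is compact. Along a subsequence, $u_\lambda\to u\in L^\infty(0,1;V)$ in $L^2(0,1;H^1)$, and $\mu_\lambda$ minus its spatial mean converges weakly in that space to some $\mu$. In the limit,
\[
\da u=(M(m+u)\mu_x)_x,\qquad \int\mu v\,dx=\int f_z(x,u)v\,dx\quad(v\in V).
\]
This is \eqref{eq:ode}, so $u=U$ by uniqueness for the Volterra equation. Finally, $E_\lambda[U(0)]=W(U(0))$, whereas
\[
E_\lambda[u_\lambda]\ge\int f(x,u_\lambda)\,dx\longrightarrow W(U)\quad\text{in }L^1(0,1).
\]
Since $W(U(t))>W(U(0))$ near $t=1$, the assertion holds for all small $\lambda$.
\end{proof}

Regarded as functions of $x_1$ alone, these solutions violate \eqref{eq:law} on the periodic box in every dimension.

\section{Energy growth for the double-well potential}

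In this section $F$ is the double well \eqref{eq:dw}, and $M=M_0+\theta$ with $0<\theta\le1$. We assume that $M_0\ge0$ is bounded and Lipschitz, and that
\begin{equation}\label{eq:M0}
M_0(1)=0,\qquad M_0(z)\ge c_J(z-1)^2\ \text{ on each compact } J\subset(-1,\infty),\quad c_J>0 .
\end{equation}
Examples are $|1-z^2|$, $(1-z^2)^2$ and $|1-z|$, truncated at any positive height. Let $D$ be the unit disc, and let $\Omega_\eta$ be the ellipse $\{e^{2\eta}x_1^2+e^{-2\eta}x_2^2<1\}$.

\begin{thm}\label{thm:dw}
For every sufficiently small $\veps$ there are $\Phi_0\in C^\infty(\bar D)$ and $\delta,\eta_0>0$ with the following property. Let $0<\eta<\eta_0$ and $0<\theta<\theta_0(\eta)$, and put $\phi_0(x)=\Phi_0(e^\eta x_1,e^{-\eta}x_2)$. Then there is $T>0$ such that every weak solution of \eqref{eq:CH} on $\Omega_\eta\times(0,T)$ with no-flux boundary conditions satisfies
\[
\esssup_{0<t<T}E[\phi(t)]>E[\phi_0]+\delta/2 .
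\]
\end{thm}

The datum is a droplet attached to the boundary, inside which $\phi$ slightly exceeds $1$ by the Gibbs-Thomson effect. The eccentricity makes the droplet slide, which releases energy of order $\eta$ only. While it moves, the memory drains the excess $(\phi-1)_+$, and the small mobility at the level $1$ prevents its replacement. This costs an amount of energy independent of $\eta$.

We pull everything back to $D$. The gradient becomes $\nabla_\eta=(e^\eta\partial_1,e^{-\eta}\partial_2)$, and we denote the energy by $E_\eta$. Two lemmas on the minimizers of $E_0$ are needed.

\begin{lem}\label{lem:min}
For small $\veps$ there are constants $m,\bar\mu,A$ such that every minimizer $\Phi$ of $E_0$ with $\int_D\Phi=m$ has the following properties.
\begin{itemize}
\item[(a)] $E_0'[\Phi]=\bar\mu$, and $E_0''[\Phi](v,v)+2A(\int v)^2\ge0$ for all $v\in H^1(D)$.
\item[(b)] $\min\Phi>-1$ and $\max\Phi>1$.
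\item[(c)] The matrix $\int_D\nabla\Phi\otimes\nabla\Phi$ is not a multiple of the identity.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Phi_\veps$ be any unconstrained minimizer of $E_0[\phi]+A(\int\phi+\pi/2)^2$. It is smooth on $\bar D$, and
\[
E_0'[\Phi_\veps]=\mu_\veps:=-2A\Bigl(\int\Phi_\veps+\frac\pi2\Bigr).
\]
Put $\sigma_0=\int_{-1}^1\sqrt{2F}$. By the Modica-Mortola theorem \cite{Modica}, every sequence $\veps\to0$ has a subsequence along which $\Phi_\veps\to2\cdot\mathbf 1_U-1$ in $L^1$ and $E_0[\Phi_\veps]\to\sigma_0\operatorname{Per}(U;D)$, where $U$ minimizes
\[
\sigma_0\operatorname{Per}(U;D)+4A(|U|-\pi/4)^2 .
\]
Fix $A$ so large that $0<|U|<\pi/2$ for all such $U$. Since $U$ solves the relative isoperimetric problem in the disc, it is cut off by a circular arc $\Sigma$ orthogonal to $\partial D$. This arc has curvature $\kappa>0$ and opening angle less than $\pi$. Varying the area gives $\sigma_0\kappa+8A(|U|-\pi/4)=0$, so $\mu_\veps\to\sigma_0\kappa/2>0$. By \cite{LM}, convergence of the energies implies
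\begin{equation}\label{eq:LM}
\veps\int_D\zeta\,\nabla\Phi_\veps\otimes\nabla\Phi_\veps\longrightarrow\sigma_0\int_\Sigma\zeta\,n\otimes n\qquad(\zeta\in C(\bar D)),
\end{equation}
where $n$ is the unit normal of $\Sigma$. For $\zeta=1$ the limit has distinct eigenvalues, which gives (c).

Since $\mu_\veps>0$, there is $z_0>-1$ with $F'<\veps\mu_\veps$ on $(-\infty,z_0]$. Testing the equation with $(z_0-\Phi_\veps)_+$ gives $\Phi_\veps\ge z_0$. Suppose next that $\Phi_\veps\le1$ along a subsequence. Test with $\zeta(\Phi_\veps)_+$, where $\zeta\ge0$ is smooth, nonzero and supported in the interior of $U$. As $F'\le0$ on $[0,1]$,
\[
\mu_\veps\int\zeta(\Phi_\veps)_+\le\veps\int\zeta|\nabla\Phi_\veps|^2+\veps\int|\nabla\zeta||\nabla\Phi_\veps| .
\]
The right side tends to zero by \eqref{eq:LM}, while the left side has a positive limit. Hence (b) and (c) hold for all penalized minimizers once $\veps$ is small.

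Fix such an $\veps$, and let $m$ be the mass of one penalized minimizer. Every minimizer of $E_0$ with mass $m$ is then a penalized minimizer. The first and second variations give (a).
\end{proof}

Fix $\veps$ and $m$ as above, let $e_*$ be the minimal energy, and define
\[
\cN_\delta=\Bigl\{\phi\in H^1(D):\int\phi=m,\ E_0[\phi]\le e_*+\delta\Bigr\},\qquad
Y(\phi,\psi)=\int_{\{(\phi-1)(\psi-1)<0\}}\min\{|\phi-1|,|\psi-1|\} .
\]
The set $\cN_\delta$ is weakly compact in $H^1$. If $\phi_n\in\cN_{\delta_n}$ and $\delta_n\to0$, a subsequence converges strongly in $H^1$ to an element of $\cN_0$. The functional $Y$ is continuous on $L^2\times L^2$. Elements of $\cN_0$ are real analytic in $D$ by elliptic regularity.

\begin{lem}\label{lem:convex}
(i) If $\Phi,\Phi'\in\cN_0$ and $Y(\Phi,\Phi')=0$, then $\Phi=\Phi'$.

(ii) If $\delta$ and $\eta$ are small, then $B_{E_\eta}(\phi,\psi)\ge0$ for all $\phi,\psi\in\cN_\delta$ with $Y(\phi,\psi)=0$.
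\end{lem}

\begin{proof}
Both parts use one observation. Let $v$ solve $-\veps^2\Delta v+av=0$ with the Neumann condition, where $a$ is bounded and analytic. Let $w\in H^1$ satisfy $w(w-v)=0$ a.e. Suppose that $a\ge2$ where $w\ne0$, and that $w=v$ on a nonempty open set. Testing with $w$ gives $\int(\veps^2|\nabla w|^2+aw^2)=0$. So $w=0$, and then $v=0$ by analyticity.

(i) Take $v=\Phi'-\Phi$, $w=(\Phi'-1)_+-(\Phi-1)_+$ and $a=\int_0^1F''(\Phi+sv)\,ds$. The equation for $v$ holds because both minimizers have the multiplier $\bar\mu$. Since $Y=0$, at each point either $\Phi,\Phi'\ge1$, so that $w=v$ and $a\ge2$, or $\Phi,\Phi'\le1$, so that $w=0$. The open set is $\{\Phi>1\}$.

(ii) Suppose that pairs $\phi_n,\psi_n$ violate the claim, with $\delta_n,\eta_n\to0$. By (i), along a subsequence both converge in $H^1$ and a.e.\ to the same $\Phi\in\cN_0$. Put
\[
v_n=\frac{\psi_n-\phi_n}{\|\psi_n-\phi_n\|},\qquad w_n=\frac{(\psi_n-1)_+-(\phi_n-1)_+}{\|\psi_n-\phi_n\|}.
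\]
The inequality $B_{E_{\eta_n}}(\phi_n,\psi_n)<0$ reads
\[
\frac\veps2\|\nabla_{\eta_n}v_n\|^2+\frac1\veps\int_D\int_0^1(1-s)F''\bigl(\phi_n+s(\psi_n-\phi_n)\bigr)v_n^2\,ds\,dx<0 .
\]
Since $F''\ge-1$, the sequence $v_n$ is bounded in $H^1$. A weak limit $v$ satisfies $\|v\|=1$, $\int v=0$ and $E_0''[\Phi](v,v)\le0$. Thus $v$ is a null vector of the nonnegative form in Lemma \ref{lem:min}(a), and it solves the equation above with $a=F''(\Phi)$.

As in (i), $w_n(w_n-v_n)=0$. Hence $|w_n|\le|v_n|$ and $|\nabla w_n|\le|\nabla v_n|$ a.e. A weak $H^1$ limit $w$ satisfies $w(w-v)=0$, equals $v$ on $\{\Phi>1\}$, and vanishes on $\{\Phi<1\}$. The observation gives $v=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dw}]
Put $\Psi(\phi)=\int(\phi-1)_+$ and $q(\phi)=\int\partial_1\phi\,\partial_2\phi$. Let $\Phi_0$ minimize $\Psi$ on $\cN_0$. By Lemma \ref{lem:min}(c) we may rotate it so that $q(\Phi_0)>0$. Define
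\[
\lambda=\delta+\Psi(\Phi_0)-\min_{\cN_\delta}\Psi,\qquad K=\int_0^2r(z)\,dz,\qquad T^\alpha=\lambda K .
\]
Then $\lambda\to0$ as $\delta\to0$. Also $K\to\infty$ as $\theta\to0$, because $M_0(z)\le C|z-1|$.

Suppose that $E_\eta[\phi(t)]\le E_\eta[\Phi_0]+\delta/2$ for a.e.\ $t<T$. If $\eta$ is small in terms of $\delta$, then $\phi(t)\in\cN_\delta$. Let $\cJ=\int M(\phi)|\nabla_\eta\mu|^2$, and let $\av$ denote the average over $t\in(0,T)$. We shall prove incompatible lower and upper bounds on $\av\cJ$. The constants $c,C$ do not depend on $\delta,\eta,\theta\le1$. The notation $o(1)$ refers to $\theta\to0$ with $\delta,\eta$ fixed, and is uniform over the solutions considered.

\emph{Step 1: the entropy estimate.} Normalize $G(0)=G'(0)=0$. By \eqref{eq:M0}, the measure $r\,dz/K$ tends to the Dirac mass at $1$ on compact subsets of $(-1,\infty)$. As $\min\Phi_0>-1$, we get $\cG(\Phi_0)/K\to\Psi(\Phi_0)$. In the nonnegative integrals that define $G$ and $B_G$, keep only a small neighborhood of $z=1$. This gives, uniformly for $\phi,\psi\in\cN_\delta$,
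\begin{equation}\label{eq:conc}
\cG(\phi)/K\ge\Psi(\phi)-o(1),\qquad B_\cG(\phi,\psi)/K\ge Y(\phi,\psi)-o(1).
\end{equation}
In particular, $\cG(\Phi_0)-\cG(\phi(t))\le\lambda K=T^\alpha$ for small $\theta$. By elliptic regularity $\phi(t)\in H^2$ for a.e.\ $t$, and
\[
\langle G'(\phi),\da\phi\rangle=-\int\nabla_\eta\phi\cdot\nabla_\eta\mu
=-\veps\|\nabla_\eta\cdot\nabla_\eta\phi\|^2-\frac1\veps\int F''(\phi)|\nabla_\eta\phi|^2\le C-c\|\phi\|_{H^2}^2 .
\]
Apply Lemma \ref{lem:chain} to $\cG$ and divide by $T$. We obtain
\begin{equation}\label{eq:ent}
\av\|\phi\|_{H^2}^2+\av\int_0^\infty\nu(s)B_\cG\bigl(\phi(t),\phi(t-s)\bigr)ds\le C .
\end{equation}
The range $s>T$ contributes $k(T)\av B_\cG(\phi,\Phi_0)$. Hence \eqref{eq:conc} yields, for small $\theta$ and each fixed $h>0$,
\begin{equation}\label{eq:Y}
\av Y(\phi,\Phi_0)\le C\lambda,\qquad \av\int_h^\infty\nu(s)Y\bigl(\phi(t),\phi(t-s)\bigr)ds=o(1).
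\end{equation}

\emph{Step 2: the lower bound.} By \eqref{eq:ent}, \eqref{eq:Y} and Chebyshev's inequality, we have $\|\phi(t)\|_{H^2}\le C$ and $Y(\phi(t),\Phi_0)\le C\lambda$ on a set of times of measure at least $T/2$. By compactness and Lemma \ref{lem:convex}(i), elements of $\cN_\delta$ with these two bounds converge to $\Phi_0$ in $H^1\cap C(\bar D)$ as $\delta\to0$. We now fix $\delta$ so small that Lemma \ref{lem:convex}(ii) applies, and that all such elements satisfy $q(\phi)\ge q(\Phi_0)/2$ and take values in a fixed compact $J\subset(-1,\infty)$. Then we fix a small $\eta>0$.

Let $\mathcal R_s$ be the counterclockwise rotation, with generator $\xi(x)=(-x_2,x_1)$. This field is divergence free and tangent to $\partial D$. Differentiating $E_\eta[\phi\circ\mathcal R_s]$ at $s=0$ gives
\[
2\veps\sinh(2\eta)\,q(\phi)=\int\mu\,\xi\cdot\nabla\phi=-\int(\phi-1)\,\xi\cdot\nabla\mu .
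\]
At the times just selected, $(\phi-1)^2\le CM(\phi)$ by \eqref{eq:M0}, so the right side is at most $C\cJ^{1/2}$. Therefore, for all small $\theta$,
\begin{equation}\label{eq:lower}
\av\cJ\ge c\eta^2 .
\end{equation}

\emph{Step 3: the upper bound.} Since $F''\ge-1$, interpolation gives $B_{E_\eta}(a,b)\ge-C\|a-b\|_{-1}^2$. Lemma \ref{lem:chain} applied to $E_\eta$ yields
\[
\av\cJ\le CT^{-\alpha}-\av\int_0^\infty\nu(s)B_{E_\eta}\bigl(\phi(t),\phi(t-s)\bigr)ds .
\]
By \eqref{eq:shift} and $\|\da\phi\|_{-1}^2\le C\cJ$, the range $s<h$ contributes at most $Ch^\alpha\av\cJ$. Fix $h$ with $Ch^\alpha\le\frac12$.

For every $\sigma>0$ there is $C_\sigma$, independent of $\theta$, such that
\[
-B_{E_\eta}\le\sigma+C_\sigma Y\qquad\text{on }\cN_\delta\times\cN_\delta .
\]
Otherwise, since $B_{E_\eta}$ is bounded and weakly lower semicontinuous on this set, a weak limit would give a pair with $Y=0$ and $B_{E_\eta}\le-\sigma$. This is excluded by Lemma \ref{lem:convex}(ii). Using \eqref{eq:Y} for $s>h$, we conclude that
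\[
\av\cJ\le2\sigma k(h)+o(1).
\]
For small $\sigma$, and then small $\theta$, this contradicts \eqref{eq:lower}.
\end{proof}

\begin{rem}
The initial energy is within $O(\eta)$ of the minimum $E_{\min}$ at the given mass, while $\delta$ does not depend on $\eta$. So even the weaker bound $E(t)-E_{\min}\le C(E(0)-E_{\min})$ cannot hold uniformly in $\eta$ and $\theta$.
\end{rem}

\section{An energy stable linear scheme}

We return to the AC equation, under the following assumptions.
\begin{itemize}
\item The potential $F\in C^2$ satisfies $F'(\pm1)=0$. We put $L=\max_{[-1,1]}|F''|$.
\item The mobility is Lipschitz on $[-1,1]$ and positive on $(-1,1)$.
\item The datum $\phi_0$ lies in $H^1$, or in $H_0^1$ in the Dirichlet case, and $|\phi_0|\le1-\varrho$ with $\varrho\ge0$. We require $\varrho>0$ only if $M$ vanishes at an endpoint.
\end{itemize}
Given $T>0$, set
\[
\varrho_T=\frac{\varrho\,k(T)}{k(T)+L\|M\|_\infty/\veps},
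\]
and let $\ell<\infty$ be the Lipschitz constant of $r$ on $\{|z|\le1-\varrho_T\}$.

Let $0=t_0<\dots<t_N=T$ be any mesh, with hat functions $\zeta_j$. The L1 derivative $D_\tau\phi^n$ is the Caputo derivative at $t_n$ of the piecewise linear interpolant. By \eqref{eq:march},
\[
D_\tau\phi^n=\sum_{j<n}c_{nj}(\phi^n-\phi^j),\qquad
c_{nj}=k(t_n)\mathbf 1_{j=0}+\int_0^{t_{j+1}}\nu(t_n-s)\zeta_j(s)\,ds>0 .
\]
As in the proof of Lemma \ref{lem:key},
\begin{equation}\label{eq:mono}
t_n^\alpha c_{nj}\ \text{ is nonincreasing in } n>j .
\end{equation}
Write $\delta_t\phi^n=\phi^n-\phi^{n-1}$ and $D_\tau\phi^n=h^n+c_n\delta_t\phi^n$, where
\[
c_n=\sum_{j<n}c_{nj}=\frac{(t_n-t_{n-1})^{-\alpha}}{\Gamma(2-\alpha)},\qquad h^n=\sum_{j<n}c_{nj}(\phi^{n-1}-\phi^j).
\]
We use the stabilized scheme of \cite{TYZ}, with explicit mobility and a new choice of stabilizer:
\begin{gather}
\frac{D_\tau\phi^n}{M(\phi^{n-1})}=\veps\Delta\phi^n-\frac1\veps F'(\phi^{n-1})-S_n\delta_t\phi^n,\qquad\phi^0=\phi_0,\label{eq:scheme}\\
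S_n=\frac L\veps+\ell\kappa_n,\qquad
\kappa_n=\min\bigl\{2c_n,\ \|h^n\|_\infty+\|h^n+M(\phi^{n-1})\mu^{n-1}\|_\infty\bigr\}.\label{eq:S}
\end{gather}
Here $\mu^{n-1}=E'[\phi^{n-1}]$, and $\kappa_1=2c_1$ if $\mu^0$ is not a bounded function. The number $S_n$ is known before step $n$, so each step is one linear coercive elliptic problem. For smooth functions $h^n$ and $\mu^{n-1}$ are bounded. Then $S_n=O(1)$, and the truncation error is of first order.

\begin{thm}\label{thm:scheme}
On every mesh, the solution of \eqref{eq:scheme}--\eqref{eq:S} satisfies $|\phi^n|\le1-\varrho_T$. With $E^n=E[\phi^n]$ and $\cH^n=\sum_{j<n}c_{nj}B_\cG(\phi^n,\phi^j)\ge0$, it also satisfies
\begin{gather}
E^n+\cH^n+\frac{S_n}2\|\delta_t\phi^n\|^2\le E^{n-1}+\Bigl(\frac{t_{n-1}}{t_n}\Bigr)^\alpha\cH^{n-1},\label{eq:d1}\\
E^n+\cH^n\le\frac1{t_n^\alpha}\sum_{j=1}^n(t_j^\alpha-t_{j-1}^\alpha)E^{j-1}\le E^0 .\label{eq:d2}
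\end{gather}
\end{thm}

\begin{proof}
Write $r_*=r(\phi^{n-1})$ and $v=\delta_t\phi^n$. Assume the bound up to level $n-1$, and put $y^j=1-\varrho_T-\phi^j$. We have $F'(\phi^{n-1})\ge-L(y^{n-1}+\varrho_T)$, $S_n\ge L/\veps$ and $c_{n0}\ge k(T)$. Hence
\[
(r_*c_n+S_n)y^n-\veps\Delta y^n\ge r_*\sum_{j<n}c_{nj}y^j-\frac{L\varrho_T}\veps
\ge\frac{k(T)(\varrho-\varrho_T)}{\|M\|_\infty}-\frac{L\varrho_T}\veps=0 .
\]
The weak maximum principle gives $y^n\ge0$. The lower bound is symmetric.

If $\mu^{n-1}$ is bounded, the scheme can be written as
\[
(r_*c_n+S_n)v-\veps\Delta v=-r_*\bigl(h^n+M(\phi^{n-1})\mu^{n-1}\bigr),
\]
so $c_n\|v\|_\infty\le\|h^n+M(\phi^{n-1})\mu^{n-1}\|_\infty$. In all cases it follows that, for $z$ between $\phi^{n-1}$ and $\phi^n$, the quantity
\[
\sum_{j<n}c_{nj}(z-\phi^j)=h^n+c_n(z-\phi^{n-1})
\]
has modulus at most $\kappa_n$. By \eqref{eq:BG},
\begin{align*}
\sum_{j<n}c_{nj}\bigl[B_G(\phi^n,\phi^j)-B_G(\phi^{n-1},\phi^j)\bigr]
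&=\int_{\phi^{n-1}}^{\phi^n}r(z)\bigl[h^n+c_n(z-\phi^{n-1})\bigr]dz\\
&\le r_*\Bigl(h^nv+\frac{c_n}2v^2\Bigr)+\frac{\ell\kappa_n}2v^2
\le r_*v\,D_\tau\phi^n+\frac{\ell\kappa_n}2v^2 .
\end{align*}
Testing \eqref{eq:scheme} with $v$ gives
\[
E^n-E^{n-1}+\Bigl(S_n-\frac L{2\veps}\Bigr)\|v\|^2\le-\langle r_*D_\tau\phi^n,v\rangle .
\]
Together these inequalities yield
\[
E^n+\cH^n+\frac{S_n}2\|v\|^2\le E^{n-1}+\sum_{j<n-1}c_{nj}B_\cG(\phi^{n-1},\phi^j),
\]
and \eqref{eq:mono} gives \eqref{eq:d1}. In particular $E^n+\cH^n$ is nonincreasing, so $E^n\le E^0$. Multiplying \eqref{eq:d1} by $t_n^\alpha$ and summing gives \eqref{eq:d2}.
\end{proof}

The scheme yields the running-mean law without any regularity assumption.

\begin{thm}\label{thm:exist}
Under the assumptions of this section, \eqref{eq:AC} has a solution $\phi\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$, in the sense that $\phi=\phi_0-I^\alpha[M(\phi)\mu]$, such that $|\phi|\le1-\varrho_T$ and
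\[
E(t)\le\bar E(t)\le E[\phi_0]\qquad\text{for a.e. } t\in(0,T).
\]
Moreover, $\bar E$ is nonincreasing.
\end{thm}

\begin{proof}
Use uniform steps $\tau\to0$. For a sequence $y^n$, let $y_\tau=y^n$ on $(t_{n-1},t_n]$. Summing the L1 formula gives
\begin{equation}\label{eq:sum}
\tau\sum_{j=1}^nD_\tau y^j=k*(y_\tau-y^0)(t_n).
\end{equation}
By \eqref{eq:d1}, the quantities $\|\phi^n\|_{H^1}$, $\cH^n$ and $\sum_nS_n\|\delta_t\phi^n\|^2$ are bounded. Since $S_n\le C\tau^{-\alpha}$,
\[
\tau\sum_n\|S_n\delta_t\phi^n\|^2\le C\tau^{1-\alpha}\to0 .
\]
Test \eqref{eq:scheme} with $-M(\phi^{n-1})\Delta\phi^n$. As $c_{nj}>0$, we obtain
\[
\tfrac12D_\tau\|\nabla\phi^n\|^2+c\|\Delta\phi^n\|^2\le C\bigl(1+\|S_n\delta_t\phi^n\|^2\bigr).
\]
By \eqref{eq:sum}, $\phi_\tau$ is bounded in $L^2(0,T;H^2)$. Next, $c_{nj}\ge\frac\tau2\nu(t_n-t_j)$ and $B_\cG(a,b)\ge c\|a-b\|^2$. Therefore
\[
\int_0^T\!\!\int_0^T\frac{\|\phi_\tau(t)-\phi_\tau(s)\|^2}{|t-s|^{1+\alpha}}\,ds\,dt\le C\tau\sum_n\cH^n\le C .
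\]
The space $L^2(0,T;H^2)\cap H^{\alpha/2}(0,T;L^2)$ embeds compactly in $L^2(0,T;H^1)$ \cite{Simon}. Along a subsequence, $\phi_\tau$ and $\phi_\tau(\cdot-\tau)$ thus converge strongly there to some $\phi$, and $\Delta\phi_\tau\rightharpoonup\Delta\phi$ in $L^2(0,T;L^2)$. By \eqref{eq:scheme}, the L1 derivatives converge weakly to $-M(\phi)\mu$. Then \eqref{eq:sum} gives $k*(\phi-\phi_0)=-\int_0^tM(\phi)\mu\,ds$, which is the stated equation.

The energies $E[\phi_\tau(t)]$ and $E[\phi_\tau(t-\tau)]$ are bounded, and along a further subsequence they converge to $E(t)$ a.e. So \eqref{eq:d2} passes to the limit, and $\bar E'=\frac\alpha t(E-\bar E)\le0$.
\end{proof}

\section{Concluding remarks}

With variable mobility, the energy law of \cite{TYZ} depends on whether the inverse mobility is a Hessian. For the AC equation it always is, and the law extends in a stronger form to both the equation and a linear scheme. For the CH equation the law fails, even for the standard double-well potential. The following questions are not settled here.
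\begin{itemize}
\item Theorem \ref{thm:every} covers every nonconstant mobility in its class but uses a space-dependent potential. Theorem \ref{thm:dw} uses the double well but needs a nearly degenerate mobility. We do not know whether \eqref{eq:law} fails for the double well with every nonconstant mobility.
\item The datum in Theorem \ref{thm:dw} slightly exceeds $1$. The exactly degenerate CH equation, with $M=1-\phi^2$ and $|\phi|\le1$, is not covered.
\item Remark \ref{rem:sharp} shows that the weight $t^\alpha$ is optimal among Hessian flows. We have not shown that it is optimal for the AC equation itself.
\item We have proved stability and subsequential convergence of \eqref{eq:scheme}, but no error estimate.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{EG} C.~M. Elliott and H.~Garcke. On the Cahn-Hilliard equation with degenerate mobility. \emph{SIAM J. Math. Anal.}, 27:404--423, 1996.

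\bibitem{Fritz} M.~Fritz. A semiconvex counterexample to energy monotonicity for time-fractional gradient flows. arXiv:2608.01188, 2026.

\bibitem{FKW} M.~Fritz, U.~Khristenko, and B.~Wohlmuth. Equivalence between a time-fractional and an integer-order gradient flow: The memory effect reflected in the energy. arXiv:2106.10985, 2021.

\bibitem{FRW} M.~Fritz, M.~L. Rajendran, and B.~Wohlmuth. Time-fractional Cahn-Hilliard equation: Well-posedness, degeneracy, and numerical solutions. \emph{Comput. Math. Appl.}, 108:66--87, 2022. arXiv:2104.03096.

\bibitem{HQT} D.~Hou, Z.~Qiao, and T.~Tang. A linear unconditionally structure-preserving L1 scheme for the time-fractional Allen-Cahn equation. arXiv:2510.16496, 2025.

\bibitem{JK} Y.~Jeon and K.~Kwon. A structure-preserving finite volume scheme for the time-fractional Allen-Cahn equation with nondegenerate state-dependent mobility. arXiv:2611.00837, 2026.

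\bibitem{LTZ} H.-L. Liao, T.~Tang, and T.~Zhou. An energy stable and maximum bound preserving scheme with variable time steps for time fractional Allen-Cahn equation. \emph{SIAM J. Sci. Comput.}, 43:A3503--A3526, 2021.

\bibitem{LM} S.~Luckhaus and L.~Modica. The Gibbs-Thompson relation within the gradient theory of phase transitions. \emph{Arch. Rational Mech. Anal.}, 107:71--83, 1989.

\bibitem{Modica} L.~Modica. The gradient theory of phase transitions and the minimal interface criterion. \emph{Arch. Rational Mech. Anal.}, 98:123--142, 1987.

\bibitem{QTWY} C.~Quan, T.~Tang, B.~Wang, and J.~Yang. A decreasing upper bound of the energy for time-fractional phase-field equations. \emph{Commun. Comput. Phys.}, 33:962--991, 2023.

\bibitem{QTY} C.~Quan, T.~Tang, and J.~Yang. How to define dissipation-preserving energy for time-fractional phase-field equations. \emph{CSIAM Trans. Appl. Math.}, 1:478--490, 2020.

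\bibitem{SKM} S.~G. Samko, A.~A. Kilbas, and O.~I. Marichev. \emph{Fractional Integrals and Derivatives}. Gordon and Breach, 1993.

\bibitem{Simon} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.}, 146:65--96, 1987.

\bibitem{TWY} T.~Tang, B.~Wang, and J.~Yang. Asymptotic analysis on the sharp interface limit of the time-fractional Cahn-Hilliard equation. arXiv:2108.09908, 2021.

\bibitem{TYZ} T.~Tang, H.~Yu, and T.~Zhou. On energy dissipation theory and numerical stability for time-fractional phase-field equations. \emph{SIAM J. Sci. Comput.}, 41:A3757--A3778, 2019.

\bibitem{ZCW} J.~Zhao, L.~Chen, and H.~Wang. On power law scaling dynamics for time-fractional phase field models during coarsening. \emph{Commun. Nonlinear Sci. Numer. Simul.}, 70:257--270, 2019.

\end{thebibliography}
\end{document}
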